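\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{A short proof of the growth bounds for NLS on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deng and Germain on the growth of the $H^2$ norm for the defocusing nonlinear Schr\"odinger equation with power $3<p<5$ on three-dimensional rectangular tori, including the better exponent on generic tori. A modified energy reduces the problem to bounding the supremum of the solution. Agmon's inequality does this on every torus. On a generic torus we improve it on average in time, using Bessel's inequality and Weyl differencing.
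\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth of Sobolev norms for NLS}
For the defocusing nonlinear Schr\"odinger equation on a torus, the energy controls the $H^1$ norm but no higher norm. Growth of a higher norm signals a transfer of energy to small scales, and one would like to limit its speed. Bourgain, who developed the Cauchy theory in \cite{B1}, showed in \cite{B2} for the cubic equation that the growth is at most polynomial. Among the many later works we mention \cite{St,Soh,PTV}.

Deng and Germain \cite{DG} discovered that the polynomial bound improves when the periods of the torus are generic. They use the upside-down $I$-method in $X^{s,b}$ spaces together with the long-time Strichartz estimates of Deng, Germain and Guth \cite{DGG}, which they transfer to the nonlinear flow by an analysis of resonances. Related schemes treat the energy-critical equation with small energy in dimensions three \cite{D} and four \cite{Z,Y}, as well as waveguides \cite{DDMYY}.

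This note contains a simpler proof of the theorem of \cite{DG}. It needs no $X^{s,b}$ spaces, $I$-method, commutator estimates or decomposition into resonant regions, and it does not use the estimates of \cite{DGG}. Apart from textbook inequalities, its only input is the unit-time Strichartz estimate of Bourgain and Demeter \cite{BD}, on which \cite{DG} also rests.

\subsection{Main result}
Let $\T^3_\ell=\prod_{j=1}^3\R/\ell_j\Z$, where $\ell\in(0,\infty)^3$. We study
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u),\qquad F(z)=|z|^{p-1}z,\qquad 3<p<5,
\end{equation}
on $\R\times\T^3_\ell$. Data in $H^2$ give a unique solution $u\in C(\R;H^2)$, as we prove in Proposition \ref{local}, and this solution conserves
\[
E=\int_{\T^3_\ell}\Big(\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\Big)\dd x.
\]

\begin{thm}[Deng--Germain]\label{main}
Let $u$ solve \eqref{nls}, with energy $E$ and $\|u(0)\|_{H^2}=A$.

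(1) For every $\ell$, every $\delta>0$ and all $t\in\R$,
\[
\|u(t)\|_{H^2}\lesssim A+(1+|t|)^{\frac2{5-p}+\delta}.
\]

(2) For almost every $\ell$ and all $t\in\R$,
\[
\|u(t)\|_{H^2}\lesssim A+(1+|t|)^{\frac2{5-p+\theta(p)}},\qquad
\theta(p)=\frac{\min(p-3,5-p)}{182}.
\]
The implicit constants depend only on $\ell$, $E$, $p$ and $\delta$.
\end{thm}

\begin{rem}
We prove (2) whenever there is $c>0$ such that
\begin{equation}\label{dioph}
|n_1\ell_1^{-2}+n_2\ell_2^{-2}|\geq c\,(|n_1|+|n_2|)^{-4}
\quad\text{for all }(n_1,n_2)\in\Z^2\setminus\{0\}.
\end{equation}
By the Borel--Cantelli lemma this holds for almost every $\ell$. It leaves $\ell_3$ free, and it is implied by the explicit condition on three periods given in \cite{DG}.
\end{rem}

\begin{rem}
The proof allows $\theta(p)$ to be replaced by any positive number smaller than $(p-3)\min(1,5-p)/144$. We have made no attempt to optimize this.
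\end{rem}

\subsection{Idea of the proof}
We use a modified energy $\mathcal E$ with $1+\mathcal E\sim1+\|u\|_{H^2}^2$, whose time derivative is bounded by $\int|u|^{p-2}|\nabla u|^2|\partial_tu|\dd x$. It is a variant of the energy of Planchon, Tzvetkov and Visciglia \cite{PTV}. Suppose that $\|u\|_{H^2}\leq N$ on a unit interval $I$. Up to small losses, the Strichartz estimates place $\partial_tu$ and $\nabla u$ in $L^{10/3}_{t,x}$, and $u$ in $L^{10}_{t,x}$. Since $3\cdot\frac3{10}+\frac1{10}=1$, the remaining factor $|u|^{p-3}$ can go in $L^\infty$, and the increment of $\mathcal E$ on $I$ is
\[
\lesssim N^{1+\eps}\big(1+\|u\|_{L^\infty(I\times\T^3_\ell)}\big)^{p-3}.
\]
Part (1) then follows from Agmon's inequality $\|u\|_{L^\infty}\lesssim N^{1/2}$.

For part (2), we show that Agmon's inequality is far from sharp on most unit intervals. For the linear flow this is a $TT^*$ argument (Lemma \ref{longlin}). Its kernel estimate is an elementary substitute for the stronger one in \cite{DGG}, and Zhu \cite[Proposition 4.2]{Z} proves a similar square-summed bound in dimension four.

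To pass to the nonlinear flow we follow \cite{DG} in removing a time-dependent phase and comparing with the free evolution. The main simplification lies in this comparison. After the change of phase, $\nabla u$ solves a linear equation with a potential of mean zero and a conjugate term. A fixed Fourier mode of the potential acts on the frequency $k$ through an oscillatory integral in time. As $k$ runs along a suitable lattice line, these integrals are Fourier coefficients of a single $L^2$ function of time, so Bessel's inequality sums them at no cost (Lemma \ref{pot}). This yields a power gain in the $\ell^1$ norm of the Fourier coefficients, which controls $L^\infty$ and is invariant under the linear flow. The mechanism is a discrete form of the Plancherel proof of one-dimensional local smoothing \cite{KPV}.

\subsection{Notations}
We write $\T^3$ for $\T^3_\ell$, and $f=\sum_{k\in\Z^3}\widehat f(k)e_k$ with $e_k(x)=\exp(2\pi i\sum_jk_jx_j/\ell_j)$. Thus
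\[
e^{it\Delta}e_k=e^{-itQ(k)}e_k,\qquad Q(k)=\sum_{j=1}^3\beta_jk_j^2,\qquad \beta_j=4\pi^2\ell_j^{-2}.
\]
Let $\jb k=(1+|k|^2)^{1/2}$ and $\jb\nabla=(1-\Delta)^{1/2}$. For real $K\geq2$, let $B_K=\Z^3\cap[-K,K]^3$, and let $\Pi_K$ be the orthogonal projection onto the frequencies in $B_K$. We have
\begin{equation}\label{sums}
\sum_{k\in B_K}\jb k^{-2}\lesssim K,\qquad
\sum_{k'\in\Z^2\cap[-K,K]^2}\jb{k'}^{-2}\lesssim\log K,
\end{equation}
and, by Cauchy--Schwarz,
\begin{equation}\label{agmon}
\|\Pi_Kf\|_{L^\infty}\lesssim K^{1/2}\|f\|_{H^1},\qquad
\|f-\Pi_Kf\|_{L^\infty}\lesssim K^{-1/2}\|f\|_{H^2}.
\end{equation}
The letter $I$ always denotes a compact time interval of length at most one, and $I_m=[m,m+1]$. The H\"older norm $C^\alpha$ includes the supremum norm. We fix
\[
\omega=\min(1,5-p),\qquad q=4-\frac{2\omega}3,\qquad \alpha=\frac\omega{12},\qquad \gamma=\frac\alpha6=\frac\omega{72},
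\]
so that
\begin{equation}\label{param}
q\geq\frac{10}3,\qquad q>p-1,\qquad \frac2q-\frac12=\frac{\omega}{3q}>\alpha.
\end{equation}
Implicit constants may depend on $\ell$, $E$, $p$ and an arbitrarily small $\eps>0$.

\section{Preparations}

\subsection{Linear estimates on unit intervals}
The estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD} states that, on every rectangular three-torus and for $r\geq10/3$,
\begin{equation}\label{bd}
\|e^{it\Delta}\Pi_Kf\|_{L^r(I\times\T^3)}\lesssim_{r,\eps}K^{\frac32-\frac5r+\eps}\|f\|_{L^2}.
\end{equation}
For $v\in C(I;H^s)$ put
\[
\|v\|_{Y^s(I)}=\|v\|_{L^\infty(I;H^s)}+\|(i\partial_t+\Delta)v\|_{L^1(I;H^s)}.
\]
When this is finite, Duhamel's formula writes $v$ as a superposition of truncated free solutions:
\begin{equation}\label{duh}
v(t)=e^{it\Delta}f+\int_I\mathbf 1_{t\geq\sigma}\,e^{it\Delta}f_\sigma\dd\sigma,\qquad
\|f\|_{H^s}+\int_I\|f_\sigma\|_{H^s}\dd\sigma\leq\|v\|_{Y^s(I)}.
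\end{equation}

\begin{prop}\label{str}
For every $\ell$ and every $\eps>0$,
\begin{gather*}
\|v\|_{L^{10/3}(I\times\T^3)}\lesssim\|v\|_{Y^\eps(I)},\qquad
\|v\|_{L^{10}(I\times\T^3)}\lesssim\|v\|_{Y^{1+\eps}(I)},\\
\|v\|_{L^q(I;C^\alpha)}\lesssim\|v\|_{Y^1(I)}.
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{duh} we may take $v=e^{it\Delta}f$. The first two bounds follow by summing \eqref{bd} over dyadic frequencies. For the third, \eqref{bd} and Bernstein's inequality give
\[
\|e^{it\Delta}\Pi_Kf\|_{L^q(I;C^\alpha)}\lesssim K^{\frac32-\frac2q+\alpha+\eps}\|f\|_{L^2}.
\]
By \eqref{param} the exponent is less than $1$ for small $\eps$, so we can again sum over dyadic frequencies.
\end{proof}

\subsection{The linear flow on long intervals}
The next lemma is the only place where the arithmetic of $\ell$ enters.

\begin{lem}\label{longlin}
Assume \eqref{dioph}. If $K\geq2$ and $T$ is an integer with $1\leq T\leq K^{1/25}$, then
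\[
\sum_{m=0}^{T-1}\|e^{it\Delta}\Pi_Kf\|_{L^\infty(I_m\times\T^3)}^2\lesssim K\log K\,\|f\|_{H^1}^2.
\]
\end{lem}

\begin{proof}
We may assume that $K$ is large. Let $R=T^2$, and write $\|\cdot\|$ for the distance to the nearest integer. In the first two steps we fix $t$ with $1\leq|t|\leq T$ and set $\tau_j=\beta_jt/\pi$.

\step{Step 1: choice of a direction.} We claim that for some $j\in\{1,2\}$,
\begin{equation}\label{good}
\|r\tau_j\|>R/K\quad\text{for all integers }1\leq r\leq R.
\end{equation}
Otherwise there are integers $1\leq r_j\leq R$ and $a_j$ with $|r_j\tau_j-a_j|\leq R/K$ for $j=1,2$. Since $1\leq|t|\leq T$ and $R/K$ is small, $0<|a_j|\lesssim RT$. Eliminating $t$ gives
\[
|r_1a_2\beta_1-r_2a_1\beta_2|\lesssim R^2/K=T^4/K.
\]
By \eqref{dioph}, the left side is $\gtrsim(R^2T)^{-4}=T^{-20}$. Hence $K\lesssim T^{24}\leq K^{24/25}$, which is false for large $K$.

\step{Step 2: Weyl differencing.} Take $j$ as in \eqref{good}. For any $y\in\R$ and any interval of integers $J\subset[-K,K]$, expanding the square and summing a geometric series gives
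\[
\Big|\sum_{n\in J}e^{i(yn-\pi\tau_jn^2)}\Big|^2\leq\sum_{|r|\leq2K}\min\Big(2K+1,\frac1{2\|r\tau_j\|}\Big).
\]
By \eqref{good}, a block of $R$ consecutive integers contains at most one $r$ with $\|r\tau_j\|\leq R/(2K)$. Each of the $O(K/R)$ blocks therefore contributes $O(K)$, and the sum over $J$ is $O(KR^{-1/2})=O(K/T)$. Now consider
\[
\mathcal K(t,x)=\sum_{k\in B_K}\jb k^{-2}e^{-itQ(k)}e_k(x),
\]
and let $k'$ denote the two coordinates of $k$ other than $k_j$. As a function of $k_j$, the weight $\jb k^{-2}$ has supremum and total variation $O(\jb{k'}^{-2})$. Summation by parts in $k_j$ and \eqref{sums} yield
\begin{equation}\label{kernel}
|\mathcal K(t,x)|\lesssim T^{-1}K\log K\qquad(1\leq|t|\leq T).
\end{equation}

\step{Step 3: the $TT^*$ argument.} Choose $(t_m,x_m)\in I_m\times\T^3$ where the $m$-th supremum is attained. The values $(e^{it_m\Delta}\Pi_Kf)(x_m)$ are obtained by applying the matrix
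\[
\mathcal A_{mk}=\jb k^{-1}e^{-it_mQ(k)}e_k(x_m)\qquad(0\leq m<T,\ k\in B_K)
\]
to the vector $\jb k\widehat f(k)$. The entries of $\mathcal A\mathcal A^*$ are $\mathcal K(t_m-t_{m'},x_m-x_{m'})$. They are $O(K)$ by \eqref{sums}, and they obey \eqref{kernel} if $|m-m'|\geq2$. Schur's test shows that $\mathcal A\mathcal A^*$ has operator norm $O(K\log K)$.
\end{proof}

\subsection{A lemma on potentials}
In the following statement, Cauchy--Schwarz alone would give the factor $K^{1/2}$. The point is to gain a power of $K$.

\begin{lem}\label{pot}
Let $V$ and $W$ have norms $O(1)$ in both $L^1(I;C^\alpha)$ and $L^2(I\times\T^3)$, and suppose that $\widehat V(t,0)=0$ for all $t$. Set
\[
D(k)=\int_Ie^{itQ(k)}\,(Vw+W\overline w)\widehat{\phantom{x}}(t,k)\dd t.
\]
Then, for every $\ell$ and every $K\geq2$,
\[
\sum_{k\in B_K}\jb k^{-1}|D(k)|\lesssim K^{\frac12-\frac\alpha4}\|w\|_{Y^0(I)}.
\]
\end{lem}

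\begin{proof}
The map $w\mapsto D$ is real-linear, and a time cutoff can be absorbed into $V$ and $W$. By \eqref{duh} we may thus take $w=e^{it\Delta}f$ with $\|f\|_{L^2}=1$. Let $L=K^{1/4}$, and fix $\chi\in C_c^\infty(\R^3)$ with $\chi(0)=1$. Define $V^\flat$ and $W^\flat$ by multiplying the $n$-th spatial Fourier coefficients of $V$ and $W$ by $\chi(n/L)$.

\step{Step 1: high frequencies of the potentials.} Since $V^\flat$ and $W^\flat$ are mollifications at scale $1/L$, the differences $V-V^\flat$ and $W-W^\flat$ are $O(L^{-\alpha})$ in $L^1(I;L^\infty)$. Their contribution to $D$ is therefore $O(L^{-\alpha})$ in $\ell^2(\Z^3)$. By Cauchy--Schwarz and \eqref{sums}, their contribution to the sum is $O(K^{1/2}L^{-\alpha})=O(K^{1/2-\alpha/4})$.

\step{Step 2: low frequencies of the potentials.} The contribution of $V^\flat$ and $W^\flat$ to $D(k)$ is
\begin{equation}\label{low}
\sum_n\chi(n/L)\Big(\widehat f(k-n)\,c_n^-(k)+\overline{\widehat f(n-k)}\,c_n^+(k)\Big),
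\end{equation}
where
\begin{align*}
c_n^-(k)&=\int_Ie^{it(Q(k)-Q(k-n))}\,\widehat V(t,n)\dd t,\\
c_n^+(k)&=\int_Ie^{it(Q(k)+Q(k-n))}\,\widehat W(t,n)\dd t.
\end{align*}
Note that $c_0^-=0$. Fix $n$. Choose $j$ with $n_j\neq0$, or $j=1$ if $n=0$, and freeze the other two coordinates $k'$ of $k$. Then
\[
Q(k)\pm Q(k-n)=\text{const}+\beta_j\big(k_j^2\pm(k_j-n_j)^2\big).
\]
Except in the case of $c_0^-$, the polynomial $k_j^2\pm(k_j-n_j)^2$ is nonconstant. Its values are integers, and each is taken at most twice. Split $I$ into $O(1)$ intervals of length at most $2\pi/\beta_j$. Bessel's inequality for the system $(e^{it\beta_jm})_{m\in\Z}$ gives
\[
\sum_{k_j\in\Z}|c_n^\pm(k)|^2\lesssim\mu_n^2,\qquad
\mu_n^2:=\int_I\big(|\widehat V(t,n)|^2+|\widehat W(t,n)|^2\big)\dd t.
\]
Summing over $k'$ with \eqref{sums}, we find
\[
\sum_{k\in B_K}\jb k^{-2}|c_n^\pm(k)|^2\lesssim\mu_n^2\log K.
\]
Also $\sum_n\mu_n^2\lesssim1$ by Plancherel. By Cauchy--Schwarz, first in $k$ and then in $n$, the contribution of \eqref{low} to the sum is
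\[
\lesssim(\log K)^{1/2}\sum_{|n|\lesssim L}\mu_n\lesssim(\log K)^{1/2}L^{3/2}=(\log K)^{1/2}K^{3/8}.
\]
This is $O(K^{1/2-\alpha/4})$, because $\alpha\leq1/12$.
\end{proof}

\section{Local theory}

We view $F$ as a map of $\R^2$. It is homogeneous of degree $p>3$ and smooth away from the origin, so it is $C^3$, with $|F^{(j)}(z)|\lesssim|z|^{p-j}$ for $j\leq3$. Since $H^2\subset L^\infty\cap W^{1,6}$, the map $f\mapsto F(f)$ is Lipschitz on bounded subsets of $H^2$. The chain rule and the inequality $\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f\|_{H^2}$ give
\begin{equation}\label{tame}
\|F(f)\|_{H^s}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^s}\qquad(s=1,2).
\end{equation}
The argument below follows the $L^q_tL^\infty_x$ approach of Burq, G\'erard and Tzvetkov \cite{BGT}.

\begin{prop}\label{local}
For each datum in $H^2$, equation \eqref{nls} has a unique solution $u\in C(\R;H^2)$. It belongs to $C^1(\R;L^2)$ and conserves the energy. On every interval $I$ of length at most one,
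\begin{equation}\label{apriori}
\|u\|_{L^{p-1}(I;C^\alpha)}+\|u\|_{Y^1(I)}\lesssim1,
\end{equation}
with a constant that depends on the solution only through $E$.
\end{prop}

\begin{proof}
Picard iteration gives a unique maximal solution in $C_tH^2\cap C^1_tL^2$, which continues as long as its $H^2$ norm stays bounded. This regularity justifies the conservation of energy, so $\|u(t)\|_{H^1}\lesssim1$.

For $I=[t_0,t_0+\tau]$ inside the lifespan, let $X(\tau)=\|u\|_{L^q(I;C^\alpha)}$. Since $H^2\subset C^\alpha$, the function $X$ is continuous and $X(0)=0$. Proposition \ref{str}, \eqref{tame} and H\"older's inequality give
\[
X(\tau)\lesssim\|u\|_{Y^1(I)}\lesssim1+\|u\|_{L^{p-1}(I;L^\infty)}^{p-1}\lesssim1+\tau^{1-\frac{p-1}q}X(\tau)^{p-1}.
\]
As $q>p-1$, a continuity argument shows that $X(\tau)\lesssim1$ for $\tau\leq\tau_0(E)$. Subdividing $I$ proves \eqref{apriori} inside the lifespan. Finally, \eqref{tame} with $s=2$, \eqref{apriori} and Gronwall's lemma bound the $H^2$ norm on bounded time intervals, so the solution is global.
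\end{proof}

\section{Proof of Theorem \ref{main}: arbitrary tori}

Write $(f,g)=\operatorname{Re}\int f\overline g\dd x$ and $u_t=\partial_tu$. The map $F$ is the gradient of the convex function $|z|^{p+1}/(p+1)$. Thus $F'(z)$ is symmetric and nonnegative, and $F''(z)$ defines a symmetric trilinear form. Let
\[
\mathcal E(t)=\|\Delta u(t)\|_{L^2}^2+\mathcal Q(u(t)),\qquad
\mathcal Q(f)=\sum_{j=1}^3\big(F'(f)\partial_jf,\partial_jf\big).
\]
Since $3(p-1)/2<6$, we have
\[
0\leq\mathcal Q(u)\lesssim\|u\|_{L^{3(p-1)/2}}^{p-1}\|\nabla u\|_{L^6}^2\lesssim\|u\|_{H^2}^2,
\]
and hence
\begin{equation}\label{equiv}
1+\mathcal E(t)\sim1+\|u(t)\|_{H^2}^2.
\end{equation}

\begin{prop}\label{incre}
Suppose that $\|u\|_{L^\infty(I;H^2)}\leq N$ with $N\geq2$, and let $M=1+\|u\|_{L^\infty(I\times\T^3)}$. Then, for every $\eps>0$ and all $t_1,t_2\in I$,
\[
|\mathcal E(t_2)-\mathcal E(t_1)|\lesssim N^{1+\eps}M^{p-3}.
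\]
\end{prop}

\begin{proof}
\underline{Step 1: the energy identity.} Put $G(f)=\sum_jF''(f)[\partial_jf,\partial_jf]$. For $v=\Pi_Ku$, the symmetry of $F'$ and $F''$ and an integration by parts give
\[
\frac{\mathrm d}{\mathrm dt}\mathcal Q(v)=\big(G(v)-2\Delta F(v),v_t\big).
\]
The functional $\mathcal Q$ is continuous on $H^2$, and $G$ and $\Delta F$ are continuous from $H^2$ to $L^2$. Integrating in time and letting $K\to\infty$, we see that the same identity holds for $v=u$.

Next, $e^{-it\Delta}u\in C^1(\R;H^2)$ has derivative $-ie^{-it\Delta}F(u)$. Using $i\Delta u=u_t+iF(u)$ and $(iF(u),\Delta F(u))=0$, we get
\[
\frac{\mathrm d}{\mathrm dt}\|\Delta u\|_{L^2}^2=2\big(i\Delta u,\Delta F(u)\big)=2\big(u_t,\Delta F(u)\big).
\]
Adding the two identities,
\begin{equation}\label{ident}
\mathcal E'(t)=\big(G(u),u_t\big).
\end{equation}

\step{Step 2: space-time bounds.} By \eqref{tame} and \eqref{apriori}, $\|u\|_{Y^2(I)}\lesssim N$. Interpolating with $\|u\|_{Y^1(I)}\lesssim1$ gives $\|u\|_{Y^{1+\eps}(I)}\lesssim N^\eps$. By \eqref{agmon} with $K=N$,
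\begin{equation}\label{triv}
M\lesssim N^{1/2}.
\end{equation}
It follows that $\|u_t\|_{L^2}\leq\|\Delta u\|_{L^2}+M^{p-3}\|u\|_{L^6}^3\lesssim N$ on $I$. Since $(i\partial_t+\Delta)u_t=F'(u)u_t$, \eqref{apriori} then yields $\|u_t\|_{Y^0(I)}\lesssim N$. From Proposition \ref{str} we obtain, on $I\times\T^3$,
\begin{equation}\label{st}
\|\nabla u\|_{L^{10/3}_{t,x}}+\|u\|_{L^{10}_{t,x}}\lesssim N^\eps,\qquad
\|\jb\nabla^{-\eps}u_t\|_{L^{10/3}_{t,x}}\lesssim N.
\end{equation}

\step{Step 3: H\"older's inequality.} Write $G=G(u)$. Since $|G|\lesssim|u|^{p-2}|\nabla u|^2$,
\[
\|G\|_{L^{10/7}_{t,x}}\lesssim M^{p-3}\|u\|_{L^{10}_{t,x}}\|\nabla u\|_{L^{10/3}_{t,x}}^2\lesssim M^{p-3}N^{3\eps}.
\]
A crude bound on one derivative of $G$ takes care of the loss in \eqref{st}. We have
\[
|\nabla G|\lesssim|u|^{p-3}|\nabla u|^3+|u|^{p-2}|\nabla u||\nabla^2u|,
\]
so $H^2\subset L^\infty\cap W^{1,6}$ gives $\|G(t)\|_{W^{1,3/2}}\lesssim N^p$. As $10/7<3/2$, interpolation yields
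\[
\|\jb\nabla^\eps G\|_{L^{10/7}_{t,x}}\lesssim\|G\|_{L^{10/7}_{t,x}}^{1-\eps}\|G\|_{L^{10/7}_tW^{1,10/7}_x}^\eps\lesssim M^{p-3}N^{8\eps}.
\]
By \eqref{ident} and \eqref{st}, $\int_I|\mathcal E'(t)|\dd t\lesssim N^{1+8\eps}M^{p-3}$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
The symmetry $u(t)\mapsto\overline{u(-t)}$ allows us to consider positive times only. Fix an integer $t_*\geq1$, and set
\[
N=2+\sup_{0\leq t\leq t_*}\|u(t)\|_{H^2},\qquad M_m=1+\|u\|_{L^\infty(I_m\times\T^3)}.
\]
The number $N$ is finite by Proposition \ref{local}. By \eqref{equiv} and Proposition \ref{incre},
\begin{equation}\label{master}
N^2\lesssim1+A^2+N^{1+\eps}\sum_{m=0}^{t_*-1}M_m^{p-3}.
\end{equation}
By \eqref{triv}, the last term is $\lesssim t_*N^{2-\frac{5-p}2+\eps}$. Hence either $N\lesssim1+A$ or $N^{\frac{5-p}2-\eps}\lesssim t_*$. Taking $\eps$ small in terms of $\delta$ proves (1).
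\end{proof}

\section{Proof of Theorem \ref{main}: generic tori}

We now assume \eqref{dioph}, and extend Lemma \ref{longlin} to solutions of \eqref{nls}.

\begin{prop}\label{long}
If $K\geq2$ and $T$ is an integer with $1\leq T\leq K^\gamma$, then
\[
\sum_{m=0}^{T-1}\|\Pi_Ku\|_{L^\infty(I_m\times\T^3)}^2\lesssim K\log K.
\]
The constant depends on the solution only through $E$.
\end{prop}

\begin{rem}
Applying \eqref{agmon} on each interval separately gives only $KT$.
\end{rem}

\begin{proof}
\underline{Step 1: removing the mean of the potential.} We have
\[
\partial_jF(u)=a\,\partial_ju+b\,\overline{\partial_ju},\qquad
a=\tfrac{p+1}2|u|^{p-1},\qquad b=\tfrac{p-1}2|u|^{p-3}u^2.
\]
Let $h(t)\in\R$ be the spatial mean of $a(t)$, and put $\phi(t)=\int_0^th(s)\dd s$ and $v=e^{i\phi}u$. Then $w_j=\partial_jv$ satisfies
\begin{equation}\label{weq}
(i\partial_t+\Delta)w_j=Vw_j+W\overline{w_j},\qquad V=a-h,\qquad W=e^{2i\phi}b.
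\end{equation}
We check the hypotheses of Lemma \ref{pot} on any interval $I$ of length at most one. By construction $V$ has mean zero. Since $\|a\|_{C^\alpha}+\|b\|_{C^\alpha}\lesssim\|u\|_{C^\alpha}^{p-1}$, \eqref{apriori} shows that $V$ and $W$ are $O(1)$ in $L^1(I;C^\alpha)$. They are $O(1)$ in $L^\infty(I;L^1)$ because $p-1<6$. Hence they are $O(1)$ in $L^2(I\times\T^3)$, by the inequality $\|V\|_{L^2_{t,x}}^2\leq\|V\|_{L^1_tL^\infty_x}\|V\|_{L^\infty_tL^1_x}$. Finally, \eqref{weq} gives $\|w_j\|_{Y^0(I)}\lesssim1$.

\step{Step 2: comparison with the free solution.} Let $g(t,k)=e^{itQ(k)}\widehat v(t,k)$ and $I=[t_1,t_2]$. Denote by $D_j(k)$ the integral in Lemma \ref{pot} with $w=w_j$. By \eqref{weq},
\[
2\pi i\ell_j^{-1}k_j\big(g(t_2,k)-g(t_1,k)\big)=-iD_j(k).
\]
So $|g(t_2,k)-g(t_1,k)|\lesssim\jb k^{-1}\sum_j|D_j(k)|$ for $k\neq0$, while $g(t,0)=O(1)$. Lemma \ref{pot} gives
\[
\sum_{k\in B_K}|g(t_2,k)-g(t_1,k)|\lesssim K^{\frac12-\frac\alpha4}.
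\]
Adding at most $T$ such increments, we obtain for $0\leq t\leq T$
\begin{equation}\label{close}
\big\|\Pi_K\big(v(t)-e^{it\Delta}u(0)\big)\big\|_{L^\infty}
\leq\sum_{k\in B_K}|g(t,k)-g(0,k)|\lesssim TK^{\frac12-\frac\alpha4}.
\end{equation}

\step{Step 3: summation.} We have $|\Pi_Ku|=|\Pi_Kv|$ and $\gamma<1/25$. By Lemma \ref{longlin} and \eqref{close}, the sum in the statement is $\lesssim K\log K+T^3K^{1-\alpha/2}$. Since $T^3\leq K^{3\gamma}=K^{\alpha/2}$, this is $O(K\log K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
Keep $t_*$, $N$ and $M_m$ as in \eqref{master}, and choose
\[
K=N^{1+\gamma/2},\qquad T=\lfloor K^\gamma\rfloor.
\]
Then
\[
N^2/K=N^{1-\gamma/2},\qquad
T^{-1}K\log K\lesssim N^{1-\gamma/2-\gamma^2/2}\log N\lesssim N^{1-\gamma/2}.
\]
Cover $[0,t_*]$ by at most $1+t_*/T$ blocks of $T$ consecutive unit intervals. By conservation of energy, Proposition \ref{long} holds on each block with the same constant. Using \eqref{agmon} for the frequencies outside $B_K$, we get
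\[
\sum_{m=0}^{t_*-1}M_m^2\lesssim t_*+\Big(1+\frac{t_*}T\Big)K\log K+t_*\frac{N^2}K\lesssim(t_*+T)N^{1-\gamma/2}.
\]
Since $0<p-3<2$, H\"older's inequality bounds $\sum_mM_m^{p-3}$ by a constant times $(t_*+T)N^{(1-\gamma/2)(p-3)/2}$. Thus \eqref{master} becomes
\[
N^2\lesssim1+A^2+(t_*+T)N^{2-\nu+\eps},\qquad \nu=\frac{5-p}2+\frac{(p-3)\gamma}4.
\]
We have $T\leq N^{2\gamma}$ and $2\gamma<\nu$. For small $\eps$, the term containing $T$ is therefore at most a power of $N$ with exponent less than $2$, and can be absorbed. We conclude that
\[
N\lesssim1+A+t_*^{1/(\nu-\eps)}.
\]
Finally,
\[
2\nu-(5-p)=\frac{(p-3)\min(1,5-p)}{144}\geq\frac{\min(p-3,5-p)}{144}>\theta(p),
\]
so a small enough $\eps$ gives (2).
\end{proof}

\end{document}
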